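\documentclass[11pt]{amsart}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\supp}{supp}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bcl}{\overline{B}}
\newcommand{\dHaus}{d_{\mathrm{H}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\res}[1]{{\upharpoonright}_{#1}}
\newcommand{\nliminf}{\liminf_{n\to\infty}}
\newcommand{\sm}{\smallskip}
\numberwithin{equation}{section}

\title[From Gromov-weak to Gromov-Hausdorff-weak convergence]
{A direct route from Gromov-weak to Gromov-Hausdorff-weak convergence}
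\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Athreya, L\"ohr and Winter showed in \cite{ALW16} that metric finite measure
spaces converge Gromov-Hausdorff-weakly to a compact limit exactly when they
converge Gromov-weakly and satisfy an asymptotic lower mass-bound. Their proof
starts from an embedding theorem, which in turn rests on a compactness criterion
for the Gromov-Prohorov metric and on Gromov's reconstruction theorem.

We give a short proof that quotes none of these results. A single moment
computation copies finite subsets of the limit into the approximating spaces,
and gluing along the copies yields the embedding. Only two textbook facts on weak
convergence are assumed. The criterion for Gromov-Hausdorff-vague convergence
follows as an application.
\end{abstract}

\maketitle

\begin{quote}
{\tiny \tableofcontents }
\end{quote}

\section{Introduction}
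\label{S:intro}
This paper compares two ways in which metric measure spaces can converge.
\emph{Gromov-weak} convergence concerns only the distances between finitely many
sampled points. \emph{Gromov-Hausdorff-weak} convergence asks for one metric
space that contains the whole sequence, and in which both the measures and their
supports converge. By the main result of Athreya, L\"ohr and Winter
\cite[Theorem~6.1]{ALW16}, the two differ, for compact limits, precisely by a
lower bound on the mass of balls. Our aim is a simpler proof of this theorem in
its full generality. \sm

\noindent{\bf Where the difficulty lies. }
The hypothesis speaks of distance matrices, while the conclusion asserts that an
embedding exists. Once the measures converge weakly on a common space, the
supports are easy to handle. The proof in \cite{ALW16} is short because it takes
that common space from Greven, Pfaffelhuber and Winter
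\cite[Theorem~5 and Lemma~5.8]{GPW09} (for rooted spaces, see also
\cite{LVW15}). Behind this quotation stand four steps:
\begin{enumerate}
\item[(a)] estimates, uniform along the sequence, on how the mass is spread;
\item[(b)] a criterion for relative compactness in the Gromov-Prohorov metric,
which provides limit points;
\item[(c)] Gromov's reconstruction theorem \cite[Section~$3\frac12.5$]{Gro99},
which identifies them;
\item[(d)] gluing the sequence into one space.
\end{enumerate}
Janson's concise proof \cite[Theorem~4.2]{Jan20} that Gromov-weak convergence
implies Gromov-Prohorov convergence also follows (a)--(c), with (b) and (c) taken
from \cite{Gro99}. The recent paper \cite{CPS26} derives (b) with the help of the
Urysohn space, and refers to \cite{GPW09} for the link with distance matrices.
Another line of work approximates each space by a large random sample (see
\cite{Ald93,GK11} and the leaf-tightness criterion in
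\cite[Proposition~B.1]{BBKK23}). For a sequence of spaces, that approximation has
to be made uniform. \sm

\noindent{\bf Copying finite sets. }
We replace (a), (b) and (c) by one lemma (Lemma~\ref{Lem:copy}). Fix points
$a_1,\ldots,a_k$ in the support of the limit measure. For a $k$-tuple $y$ in the
$n$-th space, let $F_n(y)$ be a sum of squares that measures how far $y$ is from
having the same mutual distances, and the same masses around it, as $a$. All
moments of $F_n$ are integrals against distance matrix distributions, so they
converge. In the limit space the function vanishes at $a$, and this forces
$\inf F_n\to0$. We then glue $a$ to a near-minimizer of $F_n$. As the limit is
used from the start, no limit point has to be found or identified, and we never
need a metric on the set of metric measure spaces. \sm

\noindent{\bf Sources of the ideas. }
The closest earlier argument is Janson's treatment of (a). He writes powers of
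the smoothed mass of one ball as integrals against distance matrix distributions
(compare also \cite[Section~6]{GPW09}). We apply the same identity to unions of
balls around $k$ points, jointly with the distances between these points, and use
it to locate the points. Sums of squares of sampling functionals with labeled
points are a familiar device in the theory of graph limits \cite{Lov12}. Gluing
along an almost isometric relation is standard (\cite[Section~7.3]{BBI01},
\cite[Proposition~6]{Mie09}). The principle behind the convergence of supports,
that a heavy ball must meet every set of nearly full mass, is the one used in
\cite{ALW16}. What we add is Lemma~\ref{Lem:copy} and the shortcut it provides.

\subsection*{Outline}
Section~\ref{S:def} contains the definitions and the facts we quote. In
Section~\ref{S:embed} we prove the copying lemma and construct the embedding.
Section~\ref{S:main} completes the proof of the main result,
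Theorem~\ref{T:main}. In Section~\ref{S:vague} we deduce its counterpart for
boundedly finite measures, \cite[Corollary~6.2]{ALW16}.

\section{The two topologies and the lower mass function}
\label{S:def}
In this section we fix the setting, which is that of \cite{ALW16}.

In a metric space $(E,d)$, open and closed balls are written $B(x,\eps)$ and
$\Bcl(x,\eps)$. We put $A^\eps:=\bigcup_{x\in A}B(x,\eps)$, which is an
\emph{open} set, and
\[
  \dHaus(A,A'):=\inf\bigl\{\eps>0:\,A\subseteq (A')^\eps,\;
  A'\subseteq A^\eps\bigr\}.
\]
An infimum or minimum over the empty set is $\infty$.

A \emph{metric finite measure space} $\X=(X,r,\rho,\mu)$ is a complete, separable
metric space $(X,r)$ with a root $\rho\in X$ and a finite Borel measure $\mu$.
Sequences are written $\X_n=(X_n,r_n,\rho_n,\mu_n)$, and throughout
\[
  S:=\supp(\mu),\qquad S_n:=\supp(\mu_n).
\]
We call $\X$ \emph{compact} if $S$ is compact. The root need not belong to the
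support, and the measure may be zero.

\begin{definition}[Gromov-weak convergence]
For $m\in\N$, let $\nu_m(\X)$ be the image of $\mu^{\otimes m}$ under
$(x_1,\ldots,x_m)\mapsto(r(x_i,x_j))_{0\le i<j\le m}$, where $x_0:=\rho$. We say
that $\X_n\to\X$ \emph{Gromov-weakly} if $\nu_m(\X_n)\Rightarrow\nu_m(\X)$ for
every $m$. Here $\Rightarrow$ stands for convergence of the integrals of all
bounded continuous functions.
\end{definition}

Taking $m=1$ shows that the total masses then converge.

\begin{definition}[Gromov-Hausdorff-weak convergence]\label{Def:GHw}
We say that $\X_n\to\X$ \emph{Gromov-Hausdorff-weakly} if $S\cup\{\rho\}$ and all
$S_n\cup\{\rho_n\}$ embed isometrically into one metric space $(E,d)$, with all
roots sent to the same point, in such a way that $\mu_n\Rightarrow\mu$ and
$\dHaus(S_n,S)\to0$ in $E$.
\end{definition}

Here and below, sets and measures are identified with their images in $E$. The
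sets $S$ and $S_n$ are complete, hence closed in $E$, so they remain the supports
of $\mu$ and $\mu_n$.

\begin{definition}[lower mass function]
For $\delta>0$, let
\[
  \m_\delta(\X):=\inf_{x\in S}\mu\bigl(\Bcl(x,\delta)\bigr).
\]
\end{definition}

We quote two facts about finite Borel measures on a metric space $E$. They are
stated for probability measures in \cite[Theorems~2.1 and~2.8]{Bil99} and extend
by normalization, the case $\mu=0$ being trivial.
\begin{enumerate}
\item[(W1)] (Portmanteau theorem.) We have $\mu_n\Rightarrow\mu$ if and only if
$\mu_n(E)\to\mu(E)$ and $\nliminf\mu_n(G)\ge\mu(G)$ for all open $G$. In that
case $\limsup_{n\to\infty}\mu_n(E\setminus G)\le\mu(E\setminus G)$ for all
open $G$.
\item[(W2)] If $E$ is separable and $\mu_n\Rightarrow\mu$, then
$\mu_n^{\otimes m}\Rightarrow\mu^{\otimes m}$ for all $m\in\N$.
\end{enumerate}
We also note that, for separable $E$ and any $\delta,c>0$,
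\begin{equation}\label{e:net}
  \mu(E\setminus A^\delta)<c\quad\text{for some finite }A\subseteq S.
\end{equation}
Indeed, a long enough initial segment of a dense sequence in $S$ will do
(or $A=\emptyset$, if $\mu=0$).

\section{Copies of finite sets and embeddings}
\label{S:embed}
In this section we pass from distance matrices to a common metric space. The
following lemma is the key step.

\begin{lemma}[copying a finite set]\label{Lem:copy}
Let $\X_n\to\X$ Gromov-weakly, $\eps\in(0,1)$, and $a_1,\ldots,a_k\in S$. For all
large $n$ there are $b_1,\ldots,b_k\in X_n$ such that, with $a_0:=\rho$ and
$b_0:=\rho_n$,
\begin{equation}\label{e:dist}
  \bigl|r_n(b_i,b_j)-r(a_i,a_j)\bigr|<\eps
  \qquad\text{for }0\le i<j\le k,
\end{equation}
and, for every $I\subseteq\{1,\ldots,k\}$,
\begin{equation}\label{e:mass}
  \mu\Bigl(\bigcup_{i\in I}B(a_i,\eps)\Bigr)
  \le\mu_n\Bigl(\bigcup_{i\in I}B(b_i,2\eps)\Bigr)+\eps.
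\end{equation}
\end{lemma}

\begin{proof}
Assume $k\ge1$, and write $\X_\infty:=\X$ and $a:=(a_1,\ldots,a_k)$. Fix a
continuous $h\colon\R_+\to[0,1]$ with $h=1$ on $[0,\eps]$ and $h=0$ on
$[2\eps,\infty)$. For $n\in\N\cup\{\infty\}$ and $y\in X_n^k$, put $y_0:=\rho_n$
and
\begin{align*}
  u_n^I(y)&:=\int\mu_n(\dd z)\,\max_{i\in I}h\bigl(r_n(y_i,z)\bigr),
  \qquad\emptyset\ne I\subseteq\{1,\ldots,k\},\\
  F_n(y)&:=\sum_{0\le i<j\le k}1\wedge\bigl(r_n(y_i,y_j)-r(a_i,a_j)\bigr)^2
     +\sum_{I\ne\emptyset}\bigl(u_n^I(y)-u_\infty^I(a)\bigr)^2.
\end{align*}
The number $u_n^I(y)$ lies between the $\mu_n$-masses of
$\bigcup_{i\in I}B(y_i,\eps)$ and $\bigcup_{i\in I}B(y_i,2\eps)$. Hence any $b$
with $F_n(b)<\eps^2$ satisfies \eqref{e:dist} and \eqref{e:mass}.

The functions $F_n$ are continuous by dominated convergence. As the total masses
are bounded, there is $C>1$ with $F_n\le C$ for all $n\in\N\cup\{\infty\}$. For
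every $p\in\N$,
\begin{equation}\label{e:moments}
  \lim_{n\to\infty}\int\dd\mu_n^{\otimes k}\,(C-F_n)^p
  =\int\dd\mu^{\otimes k}\,(C-F_\infty)^p.
\end{equation}
To see this, multiply out $(C-F_n(y))^p$. The result is a finite sum of terms
\[
  \psi\bigl((r_n(y_i,y_j))_{0\le i<j\le k}\bigr)\,
  u_n^{I_1}(y)\cdots u_n^{I_l}(y),\qquad l\ge0,
\]
where $\psi$ is bounded and continuous, and $\psi,I_1,\ldots,I_l$ do not depend
on $n$. Call the integration variable in $u_n^{I_s}$ by the name $y_{k+s}$. By
Fubini's theorem, the $\mu_n^{\otimes k}$-integral of the term is
\[
  \int\nu_{k+l}(\X_n)(\dd t)\;\psi\bigl((t_{ij})_{0\le i<j\le k}\bigr)
  \prod_{s=1}^l\max_{i\in I_s}h(t_{i,k+s}).
\]
By Gromov-weak convergence, this tends to the same expression for $\X_\infty$.

Now suppose that $\inf F_n\ge\eps^2$ for infinitely many $n$, and let
$V:=\{F_\infty<\eps^2/2\}$. Then \eqref{e:moments} gives, for every $p$,
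\[
  \mu^{\otimes k}(V)\,(C-\eps^2/2)^p
  \le\int\dd\mu^{\otimes k}\,(C-F_\infty)^p
  \le\mu(X)^k\,(C-\eps^2)^p.
\]
Letting $p\to\infty$, we obtain $\mu^{\otimes k}(V)=0$. But $F_\infty(a)=0$, so
$V$ is an open neighborhood of $a\in S^k$ and has positive measure. This
contradiction proves the lemma.
\end{proof}\sm

Gluing along the copies gives the embedding theorem of \cite{GPW09}, here with
roots and finite measures.

\begin{proposition}[a common space]\label{P:embed}
If $\X_n\to\X$ Gromov-weakly, then $X$ and all $X_n$ embed isometrically into a
separable metric space $(E,d)$ in which all roots coincide and
$\mu_n\Rightarrow\mu$.
\end{proposition}

\begin{proof}
For each $\eps\in(0,1)$, choose a finite set as in \eqref{e:net} with
$\delta=c=\eps$. Lemma~\ref{Lem:copy} copies it into $X_n$ for all
$n\ge N(\eps)$, say. Let $\eps_n\to0$ so slowly that $n\ge N(\eps_n)$ for all
large $n$. For these $n$ we obtain points $a_i^n\in S$ and $b_i^n\in X_n$,
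$1\le i\le k_n$, which satisfy \eqref{e:dist} and \eqref{e:mass} with
$\eps=\eps_n$, and
\begin{equation}\label{e:cover}
  \mu\Bigl(X\setminus\bigcup_{i=1}^{k_n}B(a_i^n,\eps_n)\Bigr)<\eps_n.
\end{equation}
For the finitely many other $n$, let $k_n:=0$. Put $a_0^n:=\rho$,
$b_0^n:=\rho_n$, $\ell_0^n:=0$, and $\ell_i^n:=\eps_n$ for $i\ge1$. Then
\begin{equation}\label{e:bridge}
  \bigl|r_n(b_i^n,b_j^n)-r(a_i^n,a_j^n)\bigr|\le\ell_i^n+\ell_j^n
  \qquad\text{for }0\le i,j\le k_n.
\end{equation}

\emph{The space. } In the disjoint union of $X,X_1,X_2,\ldots$, join any two
points of the same space by an edge whose length is their distance. Join $a_i^n$
to $b_i^n$ by a \emph{bridge} of length $\ell_i^n$, for $0\le i\le k_n$. The
infimum of the lengths of finite paths between two points is a pseudo-metric $d$.

The spaces are linked in the pattern of a star with center $X$. So a path that
uses bridges and ends in the space where it began contains a detour: a bridge
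into some space, edges within that space, and a bridge back to the previous one.
By \eqref{e:bridge} and the triangle inequality, the detour is at least as long
as the single edge between its endpoints. Removing detours one at a time shows
that $d$ extends $r$ and every $r_n$. Identifying points at distance zero, we
obtain a separable metric space $E$ in which the roots coincide.\sm

\emph{The measures. } Let $G\subseteq E$ be open and $n$ large. Put
$G_n:=\{x\in E:\,d(x,E\setminus G)\ge4\eps_n\}$, and let $I$ be the set of those
$i\in\{1,\ldots,k_n\}$ for which $B(a_i^n,\eps_n)$ meets $G_n$. For $i\in I$ we
have $B(b_i^n,2\eps_n)\subseteq G$, because $d(a_i^n,b_i^n)\le\eps_n$. Thus
\eqref{e:cover} and \eqref{e:mass} give
\[
  \mu(G_n)\le\mu\Bigl(\bigcup_{i\in I}B(a_i^n,\eps_n)\Bigr)+\eps_n
  \le\mu_n(G)+2\eps_n.
\]
Since $\mathbf 1_{G_n}\to\mathbf 1_G$ pointwise, we get
$\mu(G)\le\nliminf\mu_n(G)$. The total masses converge as well, so
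$\mu_n\Rightarrow\mu$ by (W1).
\end{proof}

\section{The convergence criterion}
\label{S:main}
In this section we prove the main theorem. Compactness of the limit and
convergence of the supports both come from the next lemma. For now only the case
$U=E$ is needed.

\begin{lemma}[one finite set covers all supports]\label{Lem:cover}
Let $\mu_n\Rightarrow\mu$ be finite measures on a separable metric space $E$.
Let $U\subseteq E$ be open and $\delta>0$, and assume that
\[
  \nliminf\,\inf_{y\in S_n\cap U}\mu_n\bigl(\Bcl(y,\delta)\bigr)>0.
\]
Then there is a finite $A\subseteq S$ such that $S_n\cap U\subseteq A^{2\delta}$
for all large $n$, and $S\cap U\subseteq A^{3\delta}$.
\end{lemma}

\begin{proof}
Take $c>0$ smaller than the limit inferior, and $A$ as in \eqref{e:net}. Let $n$
be large. Then $\mu_n(E\setminus A^\delta)<c$ by (W1), while every ball
$\Bcl(y,\delta)$ with $y\in S_n\cap U$ has $\mu_n$-mass greater than $c$. Each
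such ball therefore meets $A^\delta$, and so $y\in A^{2\delta}$.

If $x\in S\cap U$, the open set $B(x,\delta)\cap U$ has positive $\mu$-mass. By
(W1) it meets $S_n$ for large $n$, and hence $x\in A^{3\delta}$.
\end{proof}\sm

\begin{theorem}[lower mass-bound criterion; {\cite[Theorem~6.1]{ALW16}}]
\label{T:main}
For metric finite measure spaces $\X,\X_1,\X_2,\ldots$, conditions (1) and (2)
below are equivalent.
\begin{enumerate}
\item $\X_n\to\X$ Gromov-weakly, and $\nliminf\m_\delta(\X_n)>0$ for every
$\delta>0$.
\item $\X$ is compact, and $\X_n\to\X$ Gromov-Hausdorff-weakly.
\end{enumerate}
When every $\X_n$ is compact, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{2}
\item $\X_n\to\X$ Gromov-weakly, and the global lower mass-bound property holds,
that is, $\inf_{n\in\N}\m_\delta(\X_n)>0$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{``1$\Rightarrow$2'' } Embed the spaces by Proposition~\ref{P:embed}. Given
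$\delta>0$, take $A$ from Lemma~\ref{Lem:cover} with $U=E$. By (W1), each of the
finitely many balls $B(a,\delta)$, $a\in A$, meets $S_n$ for large $n$. So for
large $n$,
\[
  S\subseteq A^{3\delta}\subseteq S_n^{4\delta}
  \quad\text{and}\quad
  S_n\subseteq A^{2\delta}\subseteq S^{2\delta}.
\]
As $\delta$ is arbitrary, $\dHaus(S_n,S)\to0$ and $S$ is totally bounded. Being
complete, $S$ is compact.\sm

\emph{``2$\Rightarrow$1'' } Take $E$ as in Definition~\ref{Def:GHw}. By (W1) we
may shrink $E$ to the union of the embedded sets, which is separable. The matrix
of distances between the common root and $m$ further points is a continuous
function on $E^m$, so (W2) gives Gromov-weak convergence.

Given $\delta>0$, choose a finite $A\subseteq S$ with $S\subseteq A^\delta$. For
large $n$ we have $S_n\subseteq S^\delta\subseteq A^{2\delta}$, so every ball of
radius $3\delta$ centered in $S_n$ contains $B(a,\delta)$ for some $a\in A$.
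By (W1),
\[
  \nliminf\m_{3\delta}(\X_n)\ge\min_{a\in A}\mu\bigl(B(a,\delta)\bigr)>0.
\]

\emph{``1$\Leftrightarrow$3'' } Applying ``2$\Rightarrow$1'' to a constant
sequence shows that $\m_\delta$ is positive on every compact space. A sequence
in $(0,\infty]$ has a positive infimum exactly when it has a positive limit
inferior.
\end{proof}

\section{Application to boundedly finite measure spaces}
\label{S:vague}
In this section we localize Theorem~\ref{T:main}. From now on the measures need
only be finite on bounded sets, and we speak of \emph{metric boundedly finite
measure spaces}. Such a space $\X$ is called \emph{Heine-Borel} if all closed,
bounded subsets of $S$ are compact. Let $\mu\res R$ be the restriction of $\mu$
to $\Bcl(\rho,R)$, and $\X\res R:=(X,r,\rho,\mu\res R)$.

\begin{definition}[localized notions]
We say that $\X_n\to\X$ \emph{Gromov-vaguely} (respectively,
\emph{Gromov-Hausdorff-vaguely}) if $\X_n\res R\to\X\res R$ Gromov-weakly
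(respectively, Gromov-Hausdorff-weakly) for all but countably many $R>0$. For
$\delta,R>0$, let
\[
  \m_\delta^R(\X):=\inf_{x\in S\cap B(\rho,R)}\mu\bigl(\Bcl(x,\delta)\bigr).
\]
\end{definition}

We have $S\cap B(\rho,T)\subseteq\supp(\mu\res T)\subseteq S\cap\Bcl(\rho,T)$,
and therefore
\begin{equation}\label{e:local}
  \m_\delta^R(\X)\ge\m_\delta(\X\res T)\qquad\text{for }T\ge R.
\end{equation}
The other direction needs care, because restriction can cut off most of a ball.

\begin{example}[restriction can destroy the mass-bound]
On $\R$ with root $0$, let $\mu_n$ be a unit mass at $0$ plus Lebesgue measure on
$[1-\frac1n,2]$. Then $\m_\delta(\X_n)\ge1\wedge\delta$ for all $n$ and $\delta$,
but $\m_{1/2}(\X_n\res1)\le\frac1n$.
\hfill$\square$
\end{example}

The next proof shows that this can happen for only countably many radii.

\begin{cor}[local criterion; {\cite[Corollary~6.2]{ALW16}}]
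For metric boundedly finite measure spaces $\X,\X_1,\X_2,\ldots$, conditions (1)
and (2) below are equivalent.
\begin{enumerate}
\item $\X_n\to\X$ Gromov-vaguely, and $\nliminf\m_\delta^R(\X_n)>0$ for all
$\delta,R>0$.
\item $\X$ is Heine-Borel, and $\X_n\to\X$ Gromov-Hausdorff-vaguely.
\end{enumerate}
When every $\X_n$ is Heine-Borel, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{2}
\item $\X_n\to\X$ Gromov-vaguely, and the local lower mass-bound property holds,
that is, $\inf_{n\in\N}\m_\delta^R(\X_n)>0$ for all $\delta,R>0$.
\end{enumerate}
\end{cor}

\begin{proof}
\emph{``2$\Rightarrow$1'' } Every $\X\res T$ is compact. Apply
Theorem~\ref{T:main} to the restrictions, and then use \eqref{e:local}.\sm

\emph{``1$\Leftrightarrow$3'' } Every $\X_n\res R$ is compact, so
$\m_\delta^R(\X_n)\ge\m_\delta(\X_n\res R)>0$ for each $n$.\sm

\emph{``1$\Rightarrow$2'' } Fix $R>0$, and choose $T>R+2$ such that
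$\X_n\res T\to\X\res T$ Gromov-weakly. By Proposition~\ref{P:embed}, we may
assume that all spaces lie in one separable space $(E,d)$, with common root
$\rho$, and that $\mu_n\res T\Rightarrow\mu\res T$. Let $U:=B(\rho,R+1)$ and
$\delta\in(0,1)$. Restriction to radius $T$ changes neither the supports within
$U$ nor the masses of $\delta$-balls centered in $U$. So Lemma~\ref{Lem:cover}
applies to the restricted measures. It shows that $S\cap U$ is totally bounded
and that, for each $\delta\in(0,1)$,
\begin{equation}\label{e:near}
  S_n\cap U\subseteq S^{2\delta}\quad\text{for all large }n.
\end{equation}
As $R$ is arbitrary and $S$ is complete, $\X$ is Heine-Borel.

Call $R$ \emph{exceptional} if some $x\in S\cap\Bcl(\rho,R)$ lies outside the
closure of $S\cap B(\rho,R)$. In that case $R=\inf_{z\in W}r(\rho,z)$ for some
member $W\ni x$ of a fixed countable base of $S$. Hence only countably many radii
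are exceptional. By Theorem~\ref{T:main}, it remains to show that
$\nliminf\m_\eta(\X_n\res R)>0$ for every $\eta>0$ and every non-exceptional $R$.

Suppose that this fails, and use the embedding above for this $R$. Along a
subsequence there are $y_n\in S_n\cap\Bcl(\rho,R)$ with
\begin{equation}\label{e:light}
  \mu_n\bigl(\Bcl(y_n,\eta)\cap\Bcl(\rho,R)\bigr)\to0.
\end{equation}
By \eqref{e:near}, $d(y_n,S)\to0$. Since $\X$ is Heine-Borel, a further
subsequence of $(y_n)$ converges to some $x\in S\cap\Bcl(\rho,R)$. As $R$ is not
exceptional, the open set $G:=B(x,\eta/2)\cap B(\rho,R)$ meets $S$. Thus
$\nliminf\mu_n(G)\ge\mu(G)>0$, by (W1) applied to the restrictions to radius $T$.
But $G\subseteq\Bcl(y_n,\eta)\cap\Bcl(\rho,R)$ for all large $n$ in the
subsequence, which contradicts \eqref{e:light}.
\end{proof}

\end{document}
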